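\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\set}[1]{\left\{\,#1\,\right\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the weak KAM theorem\\ for N-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For N-body problems with potential $1/r^{2\kappa}$, $0<\kappa<1$, Maderna
proved a uniform bound for the minimal action in fixed time, the H\"older
continuity of the action potential, and the existence of a weak KAM solution
invariant under isometries. We give short elementary proofs of the three
theorems, for all masses and in every dimension. Both estimates come from one
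explicit path made of two segments. The invariant solution is given by a
formula, and the Lax-Oleinik equation is checked by cutting a curve in two.
The proofs use no cluster partition, no averaging, no fixed point theorem, and
no compactness in spaces of curves or functions.
\end{abstract}

\section{Introduction}

Consider $N\geq 2$ point masses $m_1,\dots,m_N>0$, of total mass $M$, in a
Euclidean space $E$ of finite dimension $\dim E\geq 1$. For a configuration
$x=(r_1,\dots,r_N)\in E^N$ we use the two norms
\[
\norm{x}=\max_i\,\norm{r_i}_E\,,\qquad
\abs{x}=\Big(\sum_i m_i\norm{r_i}_E^2\Big)^{1/2}.
\]
Gradients and orthogonality in $E^N$ refer to the second one. We fix
$\kappa\in(0,1)$, the Newtonian value being $1/2$, and we set
\[
U(x)=\sum_{i<j}m_im_j\,\norm{r_i-r_j}_E^{-2\kappa}\,,\qquad
L(x,v)=\tfrac12\abs{v}^2+U(x)\,.
\]
The function $U:E^N\to(0,+\infty]$ is continuous, and it is infinite exactly at
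collisions. All curves are assumed to be absolutely continuous on compact
intervals. The action of $\gamma:[t_0,t_1]\to E^N$ is
$A(\gamma)=\int_{t_0}^{t_1}L(\gamma,\dot\gamma)\,dt$, which may be $+\infty$.

Theorems \ref{upper}, \ref{holder} and \ref{wkam} below are the three theorems
of Maderna's paper \cite{Mad12}, in their original generality. Our contribution
is to simplify their proofs. The references serve only for attribution, since
no result from them is assumed.

\subsection{Bounds for the minimal action.}

Let $\calC(x,y,T)$ be the set of curves $\gamma:[0,T]\to E^N$ going from $x$ to
$y$. The minimal action in time $T$ and the \textsl{action potential} are
\[
\phi(x,y,T)=\inf\set{A(\gamma)\mid\gamma\in\calC(x,y,T)}\,,\qquad
\phi(x,y)=\inf_{T>0}\phi(x,y,T)\,.
\]
Reversing time shows that both are symmetric in $x$ and $y$.

\begin{theorem}\label{upper}
There exist $\alpha,\beta>0$, depending only on $\kappa$, $N$ and the masses,
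with the following property. If all the bodies of $x$ and $y$ lie in one ball
of $E$ of radius $R>0$, then for every $T>0$
\[
\phi(x,y,T)\leq\alpha\,T^{-1}R^2+\beta\,TR^{-2\kappa}\,.
\]
\end{theorem}

\begin{theorem}\label{holder}
For some constant $\eta>0$, the inequality
$\phi(x,y)\leq\eta\,\norm{x-y}^{1-\kappa}$ holds on the whole of
$E^N\times E^N$.
\end{theorem}

In \cite{Mad12}, theorem \ref{upper} is proved by joining $x$ and $y$ linearly
to a configuration whose bodies are well separated on a line. The segments are
traversed using a time change with prescribed singularities, whose construction
is the technical part of the proof. Theorem \ref{holder} then requires a
decomposition into clusters. Recently, Assouline and Mazzucchelli
\cite[lemma 2.4]{AM} found a shorter argument for the estimate in free time, in
a setting where $\dim E\geq3$ and the potential need not be homogeneous. They
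take a broken line with a random vertex near the midpoint of $x$ and $y$, and
they bound its expected Jacobi-Maupertuis length
$\int\sqrt{2U(\gamma)}\,\abs{\dot\gamma}\,dt$ pair by pair, with a
rearrangement inequality.

Our path has features of both constructions. As in \cite{AM}, its vertex is
near the midpoint and we integrate $\sqrt U$. As in \cite{Mad12}, we use equally
spaced points on a line, but they serve as displacements of the bodies and not
as positions. Indeed, the integral of $\sqrt U$ over a segment is controlled as
soon as the \textsl{velocities} of the bodies are well separated, wherever the
bodies are. Thus clusters and averaging are both replaced by the convergence of
$\int_0^1s^{-\kappa}ds$. An explicit time change then gives the bound in fixed
time.

\subsection{The invariant weak KAM theorem.}

A function $u:E^N\to\R$ is \textsl{dominated} if $u(x)-u(y)\leq\phi(x,y)$ for
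all $x,y$. It is \textsl{invariant} if its value does not change when the same
affine isometry of $E$ is applied to all the bodies. The Lax-Oleinik semigroup
is defined by $T^-_0u=u$ and, for $t>0$,
\[
T^-_tu(x)=\inf\set{u(y)+\phi(x,y,t)\mid y\in E^N}\,.
\]

\begin{theorem}[invariant weak KAM]\label{wkam}
Some invariant and dominated function $u:E^N\to\R$ satisfies $T^-_tu=u$ for
every $t\geq0$.
\end{theorem}

The proof in \cite{Mad12} follows the scheme of Fathi \cite{Fathi}. It shows
that the semigroup is continuous on the set of dominated functions, and then
applies the theorems of Ascoli and Schauder-Tykhonov. Later constructions, in
the Newtonian case, obtain solutions as limits of action potentials. Percino
and S\'anchez-Morgado \cite{PS} use the Busemann function of the parabolic
homothetic motion of a minimal configuration, and Percino-Figueroa
\cite{Percino} builds rotation invariant solutions from these functions; see
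\cite{MV} for positive energy. Another approach, due to Polimeni and Terracini
\cite{PT} and to Berti, Polimeni and Terracini \cite{BPT}, renormalizes the
action on a half-line around a reference path. The renormalized action is
minimized by the direct method, and its value function yields a viscosity
solution.

We also use a minimal configuration and a renormalized action, but the term
that we subtract is an invariant function of the endpoint. Our solution is
\begin{equation}\label{formula}
u(x)=\inf_{\gamma(0)=x}\;\lim_{T\to+\infty}
\Big(A(\gamma|_{[0,T]})-g(\gamma(T))\Big)\,,
\end{equation}
where $\gamma$ ranges over all curves defined on $[0,+\infty)$, and $g$ is an
explicit multiple of a power of the moment of inertia about the center of mass.
Invariance can be read from the formula, and the equation $T^-_tu=u$ is
Bellman's principle of dynamic programming. The only thing left to prove is
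that $u$ is finite. We never need to know that the infimum is attained, nor to
exchange it with a limit.

Section \ref{s.action} proves the two estimates. Section \ref{s.wkam} proves
theorem \ref{wkam}, and checks that $u$ is a viscosity solution of the
Hamilton-Jacobi equation. Section \ref{s.kepler} evaluates (\ref{formula}) for
two bodies.

\section{Estimates for the action potential}\label{s.action}

\subsection{A path made of two segments.}

Both estimates are special cases of the following one, which is proposition 9
of \cite{Mad12} with explicit constants.

\begin{proposition}\label{bound}
Let $x,y\in E^N$, and let $\ell>0$ satisfy $\ell\geq\norm{x-y}$. For every
$T>0$,
\[
\phi(x,y,T)\leq\alpha_1\,T^{-1}\ell^2+\beta_1\,T\ell^{-2\kappa}\,,
\quad\text{where}\quad
\alpha_1=4MN^2,\quad\beta_1=\frac{2M^2N^2}{(1-\kappa)^2}\,.
\]
\end{proposition}

\begin{proof}
Take a unit vector $e\in E$, define $q\in E^N$ by $q_i=(2i-N-1)\,e$, and set
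\[
p=\tfrac12(x+y)+\ell q\,,\qquad v=p-x=\ell q+\tfrac12(y-x)\,.
\]
Each component of $\frac12(y-x)$ has norm at most $\ell/2$. Therefore
\[
\norm{v}\leq N\ell\,,\qquad\text{and}\qquad
\langle v_j-v_i,e\rangle_E\geq2\ell-\ell=\ell\quad\text{for }i<j\,.
\]
Write $x=(r_1,\dots,r_N)$. For $i<j$, the affine function
$s\mapsto\langle r_j-r_i+s(v_j-v_i),e\rangle_E$ has slope at least $\ell$. If
$s_{ij}\in\R$ is its zero, then the bodies $i$ and $j$ of the configuration
$x+sv$ are at distance at least $\ell\,\abs{s-s_{ij}}$. Since the square root
is subadditive,
\[
\sqrt{U(x+sv)}\leq\ell^{-\kappa}\sum_{i<j}\sqrt{m_im_j}\;
\abs{s-s_{ij}}^{-\kappa}\,.
\]
We have $\int_0^1\abs{s-\sigma}^{-\kappa}ds\leq2/(1-\kappa)$ for every
$\sigma\in\R$, and
$\sum_{i<j}2\sqrt{m_im_j}\leq\sum_{i<j}(m_i+m_j)\leq MN$. Hence
\[
\int_0^1\sqrt{U(x+sv)}\,ds\leq K\,,\qquad\text{where}\quad
K=\frac{MN}{1-\kappa}\,\ell^{-\kappa}\,.
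\]
As $\abs{v}^2\leq MN^2\ell^2$, lemma \ref{time} below gives
\[
\phi(x,p,T/2)\leq2MN^2\,T^{-1}\ell^2+K^2T\,.
\]
Exchanging $x$ and $y$ does not change $p$, so $\phi(p,y,T/2)=\phi(y,p,T/2)$
obeys the same bound. By concatenation of curves, $\phi(x,y,T)$ is at most the
sum of the two.
\end{proof}

It remains to choose the speed along a segment. At zero energy it would be
proportional to $\sqrt U$. Adding a constant to $\sqrt U$ allows us to control
the duration as well.

\begin{lemma}\label{time}
Let $x,v\in E^N$ and $K>0$. Suppose that $w(s)=\sqrt{U(x+sv)}$ is finite for all
but finitely many $s\in[0,1]$, and that $\int_0^1w\leq K$. Then for every $T>0$
\[
\phi(x,x+v,T)\leq T^{-1}\abs{v}^2+2K^2T\,.
\]
\end{lemma}

\begin{proof}
Put $f=w+K$. The function $1/f$ is continuous on $[0,1]$, and positive outside
a finite set. Define $t(s)=\lambda\int_0^s1/f$, with $\lambda>0$ chosen so that
$t(1)=T$. From $f\geq K$ and the Cauchy-Schwarz inequality we get
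\[
K\leq\frac{\lambda}{T}=\Big(\int_0^1\frac1f\Big)^{-1}\leq\int_0^1f\leq2K\,.
\]
The inverse function $s(t)$ is continuous and increasing, and outside a finite
set it is $C^1$ with $\dot s=f(s)/\lambda$. So it is absolutely continuous, and
$\gamma(t)=x+s(t)v$ belongs to $\calC(x,x+v,T)$. Taking $s$ as the variable of
integration, and using $w^2/f\leq w$, we find
\[
A(\gamma)=\frac{\abs{v}^2}{2\lambda}\int_0^1f+\lambda\int_0^1\frac{w^2}{f}
\leq\frac{K\abs{v}^2}{\lambda}+\lambda K
\leq\frac{\abs{v}^2}{T}+2K^2T\,.\qedhere
\]
\end{proof}

The segments are allowed to cross collisions. This is why the case $\dim E=1$
needs no separate treatment.

\subsection{Proof of theorems \ref{upper} and \ref{holder}.}

\begin{proof}
If the bodies of $x$ and $y$ lie in a ball of radius $R$, then proposition
\ref{bound} applies with $\ell=2R$. This gives theorem \ref{upper} with
$\alpha=4\alpha_1$ and $\beta=\beta_1$.

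For arbitrary $x,y$ and any $\ell>\norm{x-y}$, the choice $T=\ell^{1+\kappa}$
gives $\phi(x,y)\leq(\alpha_1+\beta_1)\,\ell^{1-\kappa}$. Letting $\ell$
decrease to $\norm{x-y}$, we obtain theorem \ref{holder} with
$\eta=\alpha_1+\beta_1$.
\end{proof}

\section{Weak KAM solutions}\label{s.wkam}

\subsection{Minimal configurations and the function $g$.}

Let $V\subset E^N$ be the subspace of configurations with center of mass at the
origin. The orthogonal projection $\pi:E^N\to V$ translates each configuration
so as to bring its center of mass to the origin. In particular $U\circ\pi=U$,
and the function $\rho(x)=\abs{\pi x}$ is invariant and $1$-Lipschitz for the
norm $\abs{\,\cdot\,}$.

The unit sphere of $V$ is compact and contains configurations without
collisions. Hence $U$ attains on it a finite positive minimum, at some point
$a$, called a \textsl{minimal configuration}. Put $c=\sqrt{2U(a)}$. By
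homogeneity,
\begin{equation}\label{minimal}
2\,U(x)\geq c^2\rho(x)^{-2\kappa}\qquad\text{for all }x\in E^N,
\end{equation}
both sides being infinite when $\rho(x)=0$. The function in (\ref{formula}) is
\[
g(x)=\frac{c}{1-\kappa}\,\rho(x)^{1-\kappa}\,.
\]
The next lemma is the usual radial comparison, by which one shows that the
parabolic homothetic motion of a minimal configuration is minimizing; see
\cite[section 2.2]{Mad12}.

\begin{lemma}\label{radial}
Every curve $\gamma:[t_0,t_1]\to E^N$ satisfies
$A(\gamma)\geq g(\gamma(t_1))-g(\gamma(t_0))$. Moreover, the curve
$\gamma_a(t)=\big((1+\kappa)\,c\,t\big)^{1/(1+\kappa)}a$, which starts at $0$,
satisfies $A(\gamma_a|_{[0,T]})=g(\gamma_a(T))$ for every $T>0$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $h=\rho\circ\gamma+\delta$ is positive and
absolutely continuous, and $\abs{\dot h}\leq\abs{\dot\gamma}$ almost everywhere.
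By (\ref{minimal}) we have, almost everywhere,
\begin{equation}\label{chain}
L(\gamma,\dot\gamma)\geq\tfrac12\,\dot h^2+\tfrac12\,c^2h^{-2\kappa}
\geq c\,h^{-\kappa}\dot h=\frac{d}{dt}\,\frac{c\,h^{1-\kappa}}{1-\kappa}\,.
\end{equation}
The first claim follows by integrating and letting $\delta\to0$. For
$\gamma=\gamma_a$ take instead $h=\rho\circ\gamma_a$. Then $\gamma_a=h\,a$ and
$\dot h=c\,h^{-\kappa}$ for $t>0$, so both inequalities in (\ref{chain}) are
equalities. Integration gives the second claim.
\end{proof}

\subsection{Proof of theorem \ref{wkam}.}

\begin{proof}
Let $\gamma:[0,+\infty)\to E^N$ be a curve. By lemma \ref{radial}, the quantity
$A(\gamma|_{[0,T]})-g(\gamma(T))$ is nondecreasing in $T$. It therefore has a
limit $J(\gamma)\in[-g(\gamma(0)),+\infty]$ as $T\to+\infty$. As in
(\ref{formula}), we define
\[
u(x)=\inf\set{J(\gamma)\mid\gamma(0)=x}\;\in\;[-g(x),+\infty]\,.
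\]

Fix $t>0$. Cutting $\gamma$ at time $t$ gives
\[
J(\gamma)=A(\gamma|_{[0,t]})+J(\gamma(t+\cdot))\,.
\]
Once $\gamma(0)=x$ and $\gamma(t)=y$ are prescribed, the two pieces can be
chosen independently, so the infimum of $J$ over such curves is
$\phi(x,y,t)+u(y)$. Taking the infimum over $y$, we get
\begin{equation}\label{bellman}
u(x)=\inf\set{u(y)+\phi(x,y,t)\mid y\in E^N}\,.
\end{equation}

Lemma \ref{radial} gives $J(\gamma_a)=0$, hence $u(0)=0$. By (\ref{bellman}) and
theorem \ref{upper}, $u(x)\leq\phi(x,0,1)<+\infty$. Thus $u$ is real valued, and
(\ref{bellman}) says that $T^-_tu=u$. It also gives
$u(x)-u(y)\leq\phi(x,y,t)$ for all $t>0$, so $u$ is dominated. Finally, applying
an isometry of $E$ to all the bodies is a bijection on curves which preserves
$A$ and $g$, hence $J$. Therefore $u$ is invariant.
\end{proof}

The same formula shows that $u$ is homogeneous. For $\lambda>0$, replacing
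$\gamma(t)$ by $\lambda\,\gamma(\lambda^{-1-\kappa}t)$ multiplies $J$ by
$\lambda^{1-\kappa}$, so $u(\lambda x)=\lambda^{1-\kappa}u(x)$. This recovers the
existence of homogeneous weak KAM solutions, proved in \cite{Mad13}.

\subsection{The Hamilton-Jacobi equation.}

The three theorems are now proved. It is also shown in \cite{Mad12} that fixed
points of the semigroup solve $\abs{\nabla u}^2=2\,U$ in the viscosity sense.
For completeness we include a proof, along the standard lines of optimal
control, which does not need minimizing curves either.

A continuous function $u$ is a \textsl{viscosity solution} of this equation if,
for every $C^1$ function $\psi$, we have $\abs{\nabla\psi}^2\leq2\,U$ at the
local maxima of $u-\psi$, and $\abs{\nabla\psi}^2\geq2\,U$ at its local minima.

\begin{proposition}
If $u:E^N\to\R$ satisfies $T^-_tu=u$ for all $t>0$, then $u$ is a viscosity
solution on the whole of $E^N$.
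\end{proposition}

\begin{proof}
The function $u$ is dominated, hence continuous by theorem \ref{holder}. Let
$x_0$ be a local maximum of $u-\psi$. We may assume that $U(x_0)<+\infty$. For
$v=\nabla\psi(x_0)$ and small $t>0$,
\[
\psi(x_0)-\psi(x_0-tv)\leq u(x_0)-u(x_0-tv)\leq\int_0^tL(x_0-sv,-v)\,ds\,.
\]
Comparing derivatives at $t=0$ gives $\abs{v}^2\leq\frac12\abs{v}^2+U(x_0)$, as
required.

Now let $x_0$ be a local minimum of $u-\psi$, and suppose that
$\abs{\nabla\psi(x_0)}^2<2\,U(x_0)$, where $U(x_0)=+\infty$ is allowed. There
are $\theta\in(0,1)$ and $b,\delta>0$ such that, on the ball
$B=\set{x\mid\abs{x-x_0}\leq\delta}$,
\[
u-\psi\geq u(x_0)-\psi(x_0)\,,\qquad
\abs{\nabla\psi}\leq\theta\sqrt{2U}\,,\qquad U\geq b\,.
\]
In particular $\abs{d_x\psi(v)}\leq\theta L(x,v)$ for $x\in B$ and $v\in E^N$.
Let $\gamma:[0,1]\to E^N$ be any curve of finite action starting at $x_0$. Let
$\tau\leq1$ be the largest time such that $\gamma([0,\tau])\subset B$, and put
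$A_\tau=A(\gamma|_{[0,\tau]})$. If $\tau=1$, then $A_\tau\geq b$. Otherwise
$\abs{\gamma(\tau)-x_0}=\delta$, and $A_\tau\geq\delta^2/2$ by the
Cauchy-Schwarz inequality. Using domination on $[\tau,1]$, we obtain
\begin{align*}
u(\gamma(1))+A(\gamma)-u(x_0)&\geq u(\gamma(\tau))-u(x_0)+A_\tau\\
&\geq\psi(\gamma(\tau))-\psi(x_0)+A_\tau
\;\geq\;(1-\theta)\min\set{b,\delta^2/2}\,.
\end{align*}
The last bound does not depend on $\gamma$. Hence $T^-_1u(x_0)>u(x_0)$, a
contradiction.
\end{proof}

\section{The case of two bodies}\label{s.kepler}

When $N=2$ we have $\rho(x)^2=m_1m_2\,\norm{r_1-r_2}_E^2/M$, so every point $a$
of the unit sphere of $V$ is minimal. Each configuration $x$ then lies on a
translate of one of the curves $\gamma_a$. By lemma \ref{radial}, the part of
this curve which starts at $x$ has $J=-g(x)$, the least possible value.
Therefore
\[
u(x)=-g(x)=-\frac{m_1m_2}{1-\kappa}\,\sqrt{\frac{2}{M}}\;
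\norm{r_1-r_2}_E^{1-\kappa}\,.
\]
For unit masses and $\kappa=1/2$ this is $-2\,\norm{r_1-r_2}_E^{1/2}$, the
invariant solution computed in \cite[section 4]{Mad12} for the Kepler problem on
a line.

\end{document}
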